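\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,tikz}

\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

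\title[Units of non-commutative frieze rings]{Units of non-commutative frieze rings, the Berenstein--Retakh conjecture on big triangle groups, and quasi-Pl\"ucker coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Big triangle group, marked surface, non-commutative frieze, quasideterminant, quiver representation, unit group, universal localisation}

\subjclass[2020]{05E99, 13F60, 16G20, 16S10, 16U60}

\begin{abstract}
Berenstein and Retakh conjectured that the unit group of the ring of the universal non-commutative frieze on a polygon is, up to scalars, presented by the frieze entries and the triangle relations. This paper proves the conjecture. It also shows that the version for marked surfaces holds precisely when there are no punctures, and gives a higher rank analogue for quasi-Pl\"ucker coordinates. The proofs use a row reduction due to Cuntz, Holm, and J\o rgensen to pass from friezes to quiver representations.
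\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

Non-commutative friezes originate in the work of Berenstein and Retakh \cite{BR}. Their theory as an extension of Coxeter's frieze patterns \cite{Coxeter} has been developed by Cuntz, Holm, and J\o rgensen; see \cite{CHJ-coefficients}, \cite{CHJ}, \cite{CHJ-quaternions}. The entries of such a frieze are units of a ring, linked by triangle relations, which are multiplicative, and exchange relations, which involve addition.

By \cite[thm.\ B]{CHJ}, the exchange relations alone account for the Laurent phenomenon. We will prove a complementary statement, conjectured by Berenstein and Retakh: The triangle relations alone account for the units of the ring of the universal frieze.

Throughout, $\kk$ is an arbitrary field and $R^*$ is the group of units of a ring $R$.

\begin{center}
{\bf Frieze rings and big triangle groups}
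\end{center}

A {\em polygon} $P$ is a cyclically ordered set $V$ of at least three vertices, finite unless we say otherwise. A {\em diagonal} is an ordered pair of different vertices, and two diagonals {\em cross} if their end points are distinct and interlace. The following definitions are from \cite[secs.\ 2.1 and 2.5]{BR}, in the terminology of \cite{CHJ}.

\begin{Definition}[Friezes]
\label{def:frieze}
A {\em frieze} on $P$ with values in a ring $R$ assigns a unit $c_{ij}$ to each diagonal $(i,j)$, subject to the {\em triangle relations}
\begin{equation}
\label{equ:triangle}
  c_{ij}c_{kj}^{-1}c_{ki} = c_{ik}c_{jk}^{-1}c_{ji}
\end{equation}
for distinct $i$, $j$, $k$, and the {\em exchange relations}
\begin{equation}
\label{equ:exchange}
  c_{ik} = c_{ij}c_{\ell j}^{-1}c_{\ell k} + c_{i\ell}c_{j\ell}^{-1}c_{jk}
\end{equation}
for crossing $(i,k)$ and $(j,\ell)$.
\end{Definition}

\begin{Definition}[The frieze ring and the big triangle group]
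\label{def:ring}
The {\em frieze ring} $\cA_P$ is the $\kk$-algebra with invertible generators $x_{ij}$, one for each diagonal, and relations \eqref{equ:triangle} and \eqref{equ:exchange}. The {\em big triangle group} $\BT_P$ is the group with generators $\tau_{ij}$ and only the relations \eqref{equ:triangle}.
\end{Definition}

\begin{center}
{\bf The unit conjecture for polygons}
\end{center}

It is conjectured in \cite[sec.\ 2.5]{BR}, for $\kk=\mathbb{Q}$, that $\tau_{ij}\mapsto x_{ij}$ identifies $\BT_P$ with $\cA_P^*$. The scalars, which are not mentioned there, must be added. With this understood, the conjecture is true.

\begin{ThmIntro}[Units of the frieze ring]
\label{thm:A}
For each polygon $P$, the homomorphism
\[
  \kk^*\times\BT_P \longrightarrow \cA_P^*
\]
which is the identity on $\kk^*$ and sends $\tau_{ij}$ to $x_{ij}$ is an isomorphism.
\end{ThmIntro}

Surjectivity says that each unit is a scalar multiple of a monomial in the $x_{ij}^{\pm1}$. This is not formal, since inverting one element often inverts others, as with $1-ab$ and $1-ba$. Injectivity says that a monomial identity valid in all friezes follows from the triangle relations. This is not formal either. For instance, an exchange relation can be written $1=u+u'$ with monomials $u$ and $u'$, and so forces $uu'=u'u$.

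The closest earlier results are the following. Berenstein and Retakh proved that the entries of a single triangulation generate a free group, and that $\cA_P$ is a universal localisation of its group algebra \cite[thms.\ 2.7 and 2.8]{BR}. With Huang, they extended the embeddings of such cluster groups to tagged triangulations of surfaces \cite{BHR}. Ramani \cite{Ramani} has recently proved a different conjecture from \cite{BR}, on the intersection of the cluster charts. He also gives a criterion for invertibility in localisations of free algebras, based on Cohn's theory of divisors \cite[secs.\ 7.10 and 7.11]{Cohn-book}. Divisors form an abelian group, and the criterion does not provide generators or relations for the units. To our knowledge, neither half of Theorem \ref{thm:A} was known for general $P$.

Our proofs also show that the rings in Theorems \ref{thm:A}, \ref{thm:B}(i), and \ref{thm:C} have no zero divisors. Statements of this kind are accessible by Cohn's localisation theory, see \cite[sec.\ 4]{Ramani}, and we claim no novelty for them.

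\begin{center}
{\bf Marked surfaces}
\end{center}

Let $\Sigma$ be a compact connected surface, orientable or not, with a finite set of marked points which meets each boundary component. Interior marked points are called {\em punctures}. We assume that $\Sigma$ can be triangulated and has no orbifold points. In \cite{BR}, a ring $\cA_\Sigma$ and a group $\BT_\Sigma$ are generated by the directed curves between marked points, with self-intersections allowed. We state the definition on the universal cover.

Give $\Sigma$ a hyperbolic metric with geodesic boundary in which the marked points are at infinity. The universal cover is an ideal polygon $P$, usually infinite. The deck group $\Gamma$ is free, and acts on the vertices by maps which preserve or reverse the cyclic order. The homotopy classes of non-trivial directed curves are the $\Gamma$-orbits of diagonals of $P$. Then $\cA_\Sigma$ and $\BT_\Sigma$ are given by Definition \ref{def:ring} with the additional relations $x_{gi,gj}=x_{ij}$ and $\tau_{gi,gj}=\tau_{ij}$ for $g$ in $\Gamma$.

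The expectation that $\BT_\Sigma$ is the unit group of $\cA_\Sigma$ is stated in \cite[sec.\ 1]{BR}. We decide it for each $\Sigma$.

\begin{ThmIntro}[Units for marked surfaces]
\label{thm:B}
Consider the homomorphism $\kk^*\times\BT_\Sigma\to\cA_\Sigma^*$ given by $\tau_{ij}\mapsto x_{ij}$.
\begin{enumerate}
\setlength\itemsep{4pt}
  \item If $\Sigma$ has no punctures, then it is an isomorphism.
  \item If $\Sigma$ has a puncture, then its restriction to $\BT_\Sigma$ is not injective.
\end{enumerate}
\end{ThmIntro}

We do not determine $\cA_\Sigma^*$ in case (ii).

\begin{center}
{\bf Quasi-Pl\"ucker coordinates}
\end{center}

Friezes are related to matrices with two rows, but our method works for any number of rows. Let $n>m\geqslant2$, let $Y$ be an $m\times(n-m)$-matrix of non-commuting indeterminates, and set $A=(\,I_m\,|\,Y\,)$. Write $A_j$ for column $j$ of $A$, and $A_B$ for the submatrix formed by a set $B$ of columns.

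Let $\cB$ be a set of $m$-element subsets of $\{1,\ldots,n\}$ which includes all those having at most one element greater than $m$. Let $R_{\cB}$ be obtained from the free algebra $\kk\langle Y\rangle$ by universally inverting $A_B$ for each $B$ in $\cB$. In other words, we invert the entries of $Y$ and an arbitrary collection of its square submatrices.

Suppose that $|J|=m-1$ and that $J\cup\{i\}$ and $J\cup\{j\}$ are in $\cB$. The {\em quasi-Pl\"ucker coordinate} $q_{ij}^J$ of Gelfand and Retakh is the entry indexed by $i$ in the column $A_{J\cup\{i\}}^{-1}A_j$. If $\cB$ consists of all $m$-element subsets, then these coordinates include the quasideterminants of all square submatrices of $Y$. They are known to satisfy
\begin{align}
\label{equ:cocycle}
  q_{ij}^J\,q_{j\ell}^J &= q_{i\ell}^J,\\[1mm]
\label{equ:skew}
  q_{ij}^{N\setminus\{i,j\}}\,q_{j\ell}^{N\setminus\{j,\ell\}}\,q_{\ell i}^{N\setminus\{\ell,i\}} &= -1,
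\end{align}
see \cite[sec.\ 2.1]{GR} and \cite[sec.\ 4.4]{GGRW}. In \eqref{equ:cocycle} the indices may coincide, while in \eqref{equ:skew} they are distinct elements of a set $N$ with $|N|=m+1$. We show that there are no further units and no further multiplicative identities.

\begin{ThmIntro}[Units in higher rank]
\label{thm:C}
The group $R_{\cB}^*$ is generated by the central subgroup $\kk^*$ and the $q_{ij}^J$. A set of defining relations over $\kk^*$ is given by the instances of \eqref{equ:cocycle} and \eqref{equ:skew} in which all factors are defined.
\end{ThmIntro}

The presentation resembles that of the Tutte group of a matroid \cite{Dress-Wenzel}, which is abelian.

\begin{center}
{\bf From frieze matrices to lattices}
\end{center}

The determinant formula of \cite{CHJ} rests on the observation that the exchange relations across one diagonal $(t,v)$ permit a block of the frieze matrix to be cleared using rows $t$ and $v$; see \cite[proof of prop.\ 2.4]{CHJ}. The same formula defines their gluing of friezes \cite[lem.\ 2.6]{CHJ}. We insert signs and apply this row operation to the whole matrix, where the triangle relations are exactly what clears the main diagonal. The row space of a frieze then becomes a representation of a star-shaped quiver. Related descriptions by configurations of vectors occur in \cite[sec.\ 2]{BR} and \cite{Goncharov-Kontsevich}.

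The units now appear as automorphisms of one infinite dimensional representation, which is a union of finite dimensional ``lattices''. This description of a localisation is due to Schofield \cite[sec.\ 2]{Schofield}, and our rank function is a stability function in the sense of King \cite{King}. The main new step is Lemma \ref{lem:key}, which classifies the lattices having two or three maximal sublattices with zero intersection. There are just two kinds, and they account for the frieze entries and the triangle relations. An induction in the spirit of \cite{Bestvina-Brady} turns the classification into a presentation.

Definitions are collected in Section \ref{sec:definitions}. Section \ref{sec:preliminary} studies lattices and relates them to friezes, and Section \ref{sec:proofs} deduces Theorems \ref{thm:A}, \ref{thm:B}, and \ref{thm:C}.

\section{Definitions}
\label{sec:definitions}

\begin{Setup}
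\label{set:blanket}
We fix a finite set $V$ not containing the symbol $0$, an integer $m$ with $2\leqslant m<|V|$, and a set $\cB$ of $m$-element subsets of $V$. The letter $B$ always denotes a member of $\cB$, and $J$ an $(m-1)$-element subset of $V$. In the {\em frieze case}, $V$ is the vertex set of a polygon, $m=2$, and $\cB$ consists of all $2$-element subsets.

Algebras and linear categories are over $\kk$. A {\em domain} is a non-zero ring without zero divisors. ``Simply connected'' includes being non-empty and connected.
\end{Setup}

\begin{Definition}[Representations]
\label{def:representations}
{$\;$}
\begin{enumerate}
\setlength\itemsep{4pt}
  \item A {\em representation} $M$ consists of a vector space $M_0$ and, for each $i$ in $V$, a vector space $M_i$ and a linear map $\mu_i:M_0\to M_i$. Representations form an abelian category.

  \item $M$ is {\em local} if $\mu_B=(\mu_i)_{i\in B}:M_0\to\bigoplus_{i\in B}M_i$ is bijective for each $B$.

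  \item If $M$ is finite dimensional, then its {\em rank} is
\[
  \rho(M)=m\dim M_0+\sum_{i\in V}(\dim M_i-\dim M_0).
\]
The rank is additive on short exact sequences, and $\rho(M)=\dim M$ if $M_0=0$.

  \item $M$ is {\em positive} if it is finite dimensional and each non-zero subrepresentation has positive rank.
\end{enumerate}
\end{Definition}

\begin{Definition}[Standard representations]
\label{def:standard}
{$\;$}
\begin{enumerate}
\setlength\itemsep{4pt}
  \item For $j$ in $V$, let $S_j$ be $\kk$ at $j$ and zero elsewhere. Then $\rho(S_j)=1$ and $\Hom(S_j,M)=M_j$.

  \item For $I\subseteq V$, let $Q_I$ be zero at the elements of $I$ and $\kk$ elsewhere, with identity maps where possible. Then
\[
  \rho(Q_I)=m-|I|,\qquad \Hom(Q_I,M)=\bigcap_{i\in I}\Ker\mu_i.
\]
Note that $Q_I$ is generated by its space at $0$. Hence each non-zero proper subrepresentation vanishes at $0$ and has positive rank.

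  \item For $j$ not in $I$ there is a short exact sequence
\[
  0\longrightarrow S_j\xrightarrow{\;\iota_{I,j}\;}Q_I\longrightarrow Q_{I\cup\{j\}}\longrightarrow0.
\]
The map $\iota_{I,j}$ spans $\Hom(S_j,Q_I)$, and $\Hom(\iota_{I,j},M)$ is the restriction of $\mu_j$.

  \item Given $B_1,\ldots,B_r$ with union $N$, let $H(B_1,\ldots,B_r)$ be the kernel of the sum of the canonical surjections, $Q_{B_1}\oplus\cdots\oplus Q_{B_r}\to Q_N$. It has rank $|N|-m$. Its space at $0$ consists of the vectors in $\kk^r$ with coordinate sum zero.

If $r\geqslant2$, then $H(B_1,\ldots,B_r)$ is generated by its space at $0$. Indeed, $\mu_i$ is the identity for $i$ not in $N$, and for $i$ in $N$ it is the projection onto a proper subset of the coordinates. Note also that $H(B_1,B_2)\cong Q_{B_1\cap B_2}$.

  \item A representation is {\em torsion} if it has a finite filtration whose successive quotients have the form $Q_B$. Torsion representations have rank zero and are closed under extensions.
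\end{enumerate}
\end{Definition}

\begin{Definition}[The hexagon complex]
\label{def:K}
A {\em hexagonal triple} is a set of three distinct members $B_1$, $B_2$, $B_3$ of $\cB$ whose union $N$ has $m+1$ elements. For $\{\alpha,\beta,\gamma\}=\{1,2,3\}$ we then write
\[
  B_\alpha=N\setminus\{j_\alpha\},\qquad J_\alpha=B_\beta\cap B_\gamma=N\setminus\{j_\beta,j_\gamma\}.
\]
The {\em hexagon complex} $K$ has the following cells.
\begin{itemize}
\setlength\itemsep{4pt}
  \item The vertices are the elements $j$ of $V$ and the $(m-1)$-element subsets $J$.
  \item There is an edge $e_{J,j}$ from $j$ to $J$ when $J\cup\{j\}$ is in $\cB$.
  \item Each hexagonal triple gives a $2$-cell with boundary $j_1,J_3,j_2,J_1,j_3,J_2$; see Figure \ref{fig:hexagon}.
\end{itemize}
We write $\Pi$ for the fundamental groupoid of $K$, with the vertices as objects.

To each vertex $y$ we attach a representation $L_y$ by setting $L_j=S_j$ and $L_J=Q_J$. The $L_y$ are pairwise non-isomorphic and positive, and have rank $1$ and endomorphism ring $\kk$.
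\end{Definition}

\begin{figure}
\begin{tikzpicture}[scale=1.7]
  \begin{scope}
    \node (a) at (90:1) {$j_1$};
    \node (C) at (30:1) {$J_3$};
    \node (b) at (-30:1) {$j_2$};
    \node (A) at (-90:1) {$J_1$};
    \node (c) at (-150:1) {$j_3$};
    \node (B) at (150:1) {$J_2$};
    \draw[->] (a)--(C); \draw[->] (b)--(C); \draw[->] (b)--(A);
    \draw[->] (c)--(A); \draw[->] (c)--(B); \draw[->] (a)--(B);
  \end{scope}
  \begin{scope}[shift={(3.6,0)}]
    \node (a) at (90:1) {$i$};
    \node (C) at (30:1) {$\{k\}$};
    \node (b) at (-30:1) {$j$};
    \node (A) at (-90:1) {$\{i\}$};
    \node (c) at (-150:1) {$k$};
    \node (B) at (150:1) {$\{j\}$};
    \draw[->,red] (a)--node[above right]{$\tau_{ki}$}(C);
    \draw[->,red] (b)--node[right]{$\tau_{kj}$}(C);
    \draw[->,red] (b)--node[below right]{$\tau_{ij}$}(A);
    \draw[->,blue] (c)--node[below left]{$\tau_{ik}$}(A);
    \draw[->,blue] (c)--node[left]{$\tau_{jk}$}(B);
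    \draw[->,blue] (a)--node[above left]{$\tau_{ji}$}(B);
  \end{scope}
\end{tikzpicture}
\caption{A $2$-cell of $K$ in general (left) and in the frieze case (right). The red and blue paths from $i$ to $\{i\}$ are the two sides of a triangle relation.}
\label{fig:hexagon}
\end{figure}

\begin{Example}
\label{exa:K}
In the frieze case, write $\tau_{ij}=e_{\{i\},j}$. Then $K$ is connected, and $\Pi$ is the groupoid generated by the $\tau_{ij}:j\to\{i\}$ subject to the triangle relations; see Figure \ref{fig:hexagon}. For a quadrangle, $K$ is a torus made from four hexagons. This explains the commutation $uu'=u'u$ noted after Theorem \ref{thm:A}.
\end{Example}

\begin{Definition}[Collapsing a category]
\label{def:collapse}
Let $\cD$ be a small linear category. A {\em $\cD$-module} is a contravariant linear functor to vector spaces, and we let morphisms act from the right. The groupoid of isomorphisms of $\cD$ modulo non-zero scalars is denoted $\cD^*/\kk^*$.

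Viewing algebras as categories with one object, let $U(\cD)$ be the algebra which receives a universal linear functor from $\cD$. A presentation of $\cD$ gives one of $U(\cD)$ by forgetting sources and targets and setting all identity morphisms equal to $1$. In the same way, a groupoid $\mathscr{G}$ defines a group $U(\mathscr{G})$.
\end{Definition}

\section{Preliminary results}
\label{sec:preliminary}

Lemmas \ref{lem:torsion} and \ref{lem:hull} are special cases of facts from \cite{King} and \cite[sec.\ 2]{Schofield}. We give direct proofs.

\begin{Lemma}[Torsion representations]
\label{lem:torsion}
{$\;$}
\begin{enumerate}
\setlength\itemsep{4pt}
  \item If $T$ is torsion and $T'\subseteq T$, then $\rho(T')\geqslant0$. If $\rho(T')=0$, then $T'$ and $T/T'$ are torsion.
  \item If $L\subseteq L'$ with $L'/L$ torsion and $M$ is local, then restriction $\Hom(L',M)\to\Hom(L,M)$ is bijective.
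\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Intersect $T'$ with a filtration of $T$ as in Definition \ref{def:standard}(v). Each resulting quotient is a subrepresentation of some $Q_B$, so it is $0$, or $Q_B$, or has positive rank. Hence $\rho(T')\geqslant0$. If $\rho(T')=0$, then only $0$ and $Q_B$ occur, and the same is then true for the induced filtration of $T/T'$.

(ii) The projective resolution $0\to\bigoplus_{i\in B}S_i\to Q_\emptyset\to Q_B\to0$ shows that $\Hom(Q_B,M)$ and $\Ext^1(Q_B,M)$ are the kernel and cokernel of $\mu_B$. They vanish, so $\Hom(L'/L,M)$ and $\Ext^1(L'/L,M)$ vanish too.
\end{proof}

\begin{Lemma}[Hulls]
\label{lem:hull}
Let $L$ be positive. There is a chain $L=L^0\subseteq L^1\subseteq\cdots$ of positive representations, with each $L^{s+1}/L^s$ torsion, whose union $\widehat L$ is local. For each local $M$, restriction $\Hom(\widehat L,M)\to\Hom(L,M)$ is bijective.
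\end{Lemma}

\begin{proof}
Suppose that $(a_i)$ in $\bigoplus_{i\in B}L_i$ is not in the image of $\mu_B$. Form $L'$ by adjoining a basis vector $w$ to $L_0$ and a basis vector $w_i$ to $L_i$ for each $i$ not in $B$. Set $\mu_i(w)=a_i$ for $i$ in $B$, and $\mu_i(w)=w_i$ otherwise. Then $L'/L\cong Q_B$, and the extension does not split, by the choice of $(a_i)$.

We claim that $L'$ is positive. Let $0\neq M\subseteq L'$. If $M\cap L\neq0$, then $\rho(M)\geqslant\rho(M\cap L)>0$ by Lemma \ref{lem:torsion}(i). Otherwise $M$ embeds in $Q_B$. The image is proper because the extension does not split, so again $\rho(M)>0$.

Finitely many such steps lead from $L^s$ to a positive $L^{s+1}$ in which the image of $\mu_B$ contains $\bigoplus_{i\in B}L^s_i$ for each $B$. So each $\mu_B$ is surjective on $\widehat L$. A non-zero vector in its kernel would give a non-zero map from $Q_B$ to some $L^s$. This is impossible, since quotients of $Q_B$ have rank at most $0$. The last claim follows from Lemma \ref{lem:torsion}(ii).
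\end{proof}

\begin{Setup}[Lattices]
\label{set:lattices}
For each vertex $y$ of $K$ we fix a chain $(L_y^s)_{s\geqslant0}$ with union $\widehat L_y$ as in Lemma \ref{lem:hull}. We also fix one vertex $o$, and write $E=\widehat L_o$ and $E^s=L_o^s$.

A {\em lattice} is a subrepresentation $L$ of $E$ such that $L\subseteq E^s$ and $E^s/L$ is torsion for some $s$, and hence for all large $s$. A {\em maximal sublattice} of $L$ is a lattice maximal among those properly contained in $L$. If there is none, then $L$ is {\em minimal}.
\end{Setup}

\begin{Lemma}[Properties of lattices]
\label{lem:lattices}
{$\;$}
\begin{enumerate}
\setlength\itemsep{4pt}
  \item Each non-zero finite dimensional subrepresentation of $E$ has rank at least $1$, and each lattice has rank $1$.

  \item Let $L\subseteq L'$ be finite dimensional subrepresentations of $E$. If $L$ is a lattice and $\rho(L')=1$, then $L'$ is a lattice and $L'/L$ is torsion. If $L'$ is a lattice and $L'/L$ is torsion, then $L$ is a lattice.

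  \item The intersection of two lattices is zero or a lattice.

  \item The maximal sublattices of a lattice $L$ are the kernels of the surjections $L\to Q_B$.

  \item For each vertex $y$, the map $\theta\mapsto\theta(L_y)$ is a bijection from the isomorphisms $\theta:\widehat L_y\to E$, taken up to scalars, to the lattices isomorphic to $L_y$.

  \item $\End(E)$ is a domain.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Each $E^s$ is positive and has rank $1$.

(ii) For the first claim, take $s$ large. Then $L'/L$ is a subrepresentation of rank zero in the torsion representation $E^s/L$, and Lemma \ref{lem:torsion}(i) applies. The second claim holds since torsion representations are closed under extensions.

(iii) Let $L$ and $L'$ be lattices with $L\cap L'\neq0$. We have $\rho(L+L')+\rho(L\cap L')=2$, so both terms are $1$ by (i). By (ii), $L/(L\cap L')\cong(L+L')/L'$ is torsion, whence $L\cap L'$ is a lattice.

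(iv) By (ii), the lattices contained in $L$ are the kernels of the surjections from $L$ to torsion representations. Each non-zero torsion representation maps onto some $Q_B$, and $Q_B$ has no non-zero proper torsion subrepresentation.

(v) Let $\theta$ be an isomorphism. For large $s$, the representation $\theta(L_y^s)$ contains the lattice $E^0$ and has rank $1$, so it is a lattice by (ii). Then $\theta(L_y)$ is a lattice, again by (ii).

Conversely, let $f:L_y\to L$ be an isomorphism onto a lattice. It is unique up to a scalar. By Lemma \ref{lem:torsion}(ii), each map from $L_y$ or $L$ to a local representation extends uniquely to $\widehat L_y$ or $E$, respectively. So $f$ and $f^{-1}$ extend uniquely to maps $\widehat L_y\to E$ and $E\to\widehat L_y$, and by uniqueness these are mutually inverse.

(vi) Let $u$ be a non-zero endomorphism of $E$. Its restriction to each $E^s$ is non-zero by Lemma \ref{lem:torsion}(ii). The ranks of the kernel and image of this restriction add up to $1$, so the kernel is zero by (i). Hence $u$ is injective, and the claim follows.
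\end{proof}

\begin{Lemma}[Small representations]
\label{lem:small}
{$\;$}
\begin{enumerate}
\setlength\itemsep{4pt}
  \item A lattice isomorphic to $S_j$ is minimal. The lattices properly contained in a lattice isomorphic to $Q_J$ correspond to the images of the maps $\iota_{J,j}$ with $J\cup\{j\}$ in $\cB$.

  \item Let $H=H(B_1,B_2,B_3)$ for a hexagonal triple. Up to scalars, the only surjections from $H$ to representations $Q_B$ are the three projections $H\to Q_{B_\alpha}$. Their kernels $H^\alpha$ satisfy
\[
  H^\alpha\cong Q_{J_\alpha},\qquad H^\beta\cap H^\gamma\cong S_{j_\alpha}
\]
for $\{\alpha,\beta,\gamma\}=\{1,2,3\}$. The quotient of $H$ by each of these six subrepresentations is torsion.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) There is no surjection $S_j\to Q_B$. A surjection $Q_J\to Q_B$ exists precisely when $J\subseteq B$, and is then unique up to a scalar. Now use Lemma \ref{lem:lattices}(iv).

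(ii) A surjection $H\to Q_B$ is determined by a non-zero linear form $\varphi$ on the plane $H_0=\{\,w\in\kk^3\mid w_1+w_2+w_3=0\,\}$, and $\varphi$ vanishes on $\Ker\mu_i$ for each $i$ not in $B$. For $i$ in $B_1\cap B_2\cap B_3$ this kernel is $H_0$. For $i=j_\alpha$ it is the line $w_\alpha=0$, and any two of these three lines span $H_0$. So $B$ contains $B_1\cap B_2\cap B_3$, which has $m-2$ elements, and at least two of $j_1$, $j_2$, $j_3$. Hence $B=B_\alpha$ for some $\alpha$, and $\varphi$ is a multiple of $w_\alpha$. The three projections are surjective because they are non-zero at $0$.

We have $H^\alpha=H(B_\beta,B_\gamma)\cong Q_{J_\alpha}$. The intersection $H^\beta\cap H^\gamma$ is the kernel of $Q_{B_\alpha}\to Q_N$, which is $S_{j_\alpha}$. Finally, $H/H^\beta\cong Q_{B_\beta}$ and $H^\beta/(H^\beta\cap H^\gamma)\cong Q_{J_\beta\cup\{j_\alpha\}}=Q_{B_\gamma}$.
\end{proof}

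\begin{Lemma}[Sublattices with zero intersection]
\label{lem:key}
Let $L$ be a lattice, and suppose that some collection of at most three maximal sublattices of $L$ has zero intersection. Then $L$ is isomorphic to some $Q_J$, or to $H(B_1,B_2,B_3)$ for some hexagonal triple.
\end{Lemma}

\begin{proof}
Choose such a collection $M^1,\ldots,M^r$ with $r$ as small as possible. Then $r$ is $2$ or $3$. Let $M^\alpha$ be the kernel of the surjection $p_\alpha:L\to Q_{B_\alpha}$. The map
\[
  p=(p_1,\ldots,p_r):L\longrightarrow T=Q_{B_1}\oplus\cdots\oplus Q_{B_r}
\]
is injective, and we use it to view $L$ as a subrepresentation of $T$. We have $L\neq T$ since the ranks differ. As $T$ is generated by $T_0=\kk^r$, it follows that $L_0\neq\kk^r$.

We claim that $L$ maps onto the direct sum of any $r-1$ of the $Q_{B_\alpha}$. This is clear for $r=2$. Let $r=3$ and $\alpha\neq\beta$. By the choice of $r$, the intersection $M^\alpha\cap M^\beta$ is non-zero, so it is a lattice by Lemma \ref{lem:lattices}(iii). It is properly contained in $M^\alpha$. Hence
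\[
  p_\beta(M^\alpha)\cong M^\alpha/(M^\alpha\cap M^\beta)
\]
is a non-zero torsion subrepresentation of $Q_{B_\beta}$, and so equals $Q_{B_\beta}$. Thus $(p_\alpha,p_\beta)$ is surjective.

Consequently $L_0$ is a hyperplane in $\kk^r$ whose equation involves each coordinate. After rescaling the $p_\alpha$, the equation is $w_1+\cdots+w_r=0$. The subrepresentation generated by $L_0$ is then $H=H(B_1,\ldots,B_r)$. Since $L/H$ vanishes at $0$, we get
\[
  1=\rho(L)=\rho(H)+\dim(L/H).
\]
But $\rho(H)\geqslant1$ by Lemma \ref{lem:lattices}(i). So $L=H$ and $\rho(H)=1$, that is, $B_1\cup\cdots\cup B_r$ has $m+1$ elements.

If $B_\alpha=B_\beta$ with $\alpha\neq\beta$, then $L$ contains $H(B_\alpha,B_\beta)\cong Q_{B_\alpha}$, which has rank zero. This contradicts Lemma \ref{lem:lattices}(i), so the $B_\alpha$ are distinct. If $r=3$ they form a hexagonal triple. If $r=2$ then $L\cong Q_{B_1\cap B_2}$, where $|B_1\cap B_2|=m-1$.
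\end{proof}

\begin{Definition}[The lattice complex]
\label{def:Z}
The complex $Z$ has the following cells.
\begin{itemize}
\setlength\itemsep{4pt}
  \item The vertices are the lattices which are minimal or isomorphic to some $Q_J$.
  \item There is an edge for each strict inclusion between two vertices. By Lemma \ref{lem:small}(i), such an inclusion is isomorphic to some $\iota_{J,j}$.
  \item Each lattice isomorphic to $H(B_1,B_2,B_3)$, for a hexagonal triple, gives a $2$-cell. It is attached along the hexagon formed by the three maximal sublattices and their pairwise intersections; see Lemma \ref{lem:small}(ii).
\end{itemize}
For a lattice $L$, let $Z_L$ consist of the vertices and $2$-cells given by lattices contained in $L$, and the edges between those vertices. Note that $Z_L\cap Z_{L'}=Z_{L\cap L'}$ if $L\cap L'\neq0$.
\end{Definition}

\begin{Proposition}
\label{pro:Z}
The complex $Z$ is simply connected, and each of its vertices is isomorphic to some $L_y$.
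\end{Proposition}

\begin{proof}
We show that each $Z_L$ is simply connected, by induction on $\dim L$.

Case 1: $L$ is minimal or isomorphic to some $Q_J$. Then $Z_L$ is a point or a star, by Lemma \ref{lem:small}(i).

Case 2: $L\cong H(B_1,B_2,B_3)$ for a hexagonal triple. By Lemma \ref{lem:small}, the $1$-skeleton of $Z_L$ is a union of three stars, which meet pairwise in three distinct vertices. So it is a hexagon with some pendant edges. The $2$-cell given by $L$ fills the hexagon, and $Z_L$ is contractible.

Case 3: None of the above. Then each cell of $Z_L$ comes from a lattice properly contained in $L$. So $Z_L$ is the union of the non-empty family of complexes $Z_M$, where $M$ runs through the maximal sublattices of $L$. By Lemmas \ref{lem:key} and \ref{lem:lattices}(iii), the intersection of one, two, or three maximal sublattices is a lattice. By induction, the intersection of one, two, or three of the $Z_M$ is therefore simply connected.

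Let $Z_1,\ldots,Z_s$ be finitely many of the $Z_M$, with $s\geqslant2$. Then
\[
  (Z_1\cup\cdots\cup Z_{s-1})\cap Z_s=\bigcup_{a<s}(Z_a\cap Z_s)
\]
is connected, being a union of connected complexes any two of which meet. Van Kampen's theorem and induction on $s$ show that $Z_1\cup\cdots\cup Z_s$ is simply connected. Each loop in $Z_L$ lies in such a finite union, so $Z_L$ is simply connected.

Now $Z$ is the increasing union of the $Z_{E^s}$, and hence is simply connected. A vertex not isomorphic to any $L_y$ would lie on no edge. This is impossible because $Z$ is connected and also contains the vertex $L_o$.
\end{proof}

\begin{Definition}[The category of hulls]
\label{def:H}
Let $\cH$ be the linear category whose objects are the vertices of $K$, with $\cH(y,y')=\Hom(\widehat L_y,\widehat L_{y'})$.

For each edge $e_{J,j}$ of $K$, let $h_{J,j}:\widehat L_j\to\widehat L_J$ be the unique extension of $\iota_{J,j}$. The cokernel of $\iota_{J,j}$ is torsion, so $\Hom(h_{J,j},M)$ is bijective for each local $M$. Hence $h_{J,j}$ is an isomorphism. An edge path $\omega$ from $y$ to $y'$ defines, by composition, an isomorphism $h_\omega$ in $\cH(y,y')$.
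\end{Definition}

\begin{Proposition}
\label{pro:main}
The endomorphism rings of $\cH$ are domains, and $e_{J,j}\mapsto h_{J,j}$ defines an isomorphism of groupoids $\Pi\to\cH^*/\kk^*$.
\end{Proposition}

\begin{proof}
The vertex $o$ in Setup \ref{set:lattices} is arbitrary, so the first claim is Lemma \ref{lem:lattices}(vi).

{\em The functor is well defined.} Let $\omega$ be the boundary of a $2$-cell of $K$, based at $y$, and let $H$ be the corresponding representation in Lemma \ref{lem:small}(ii). For local $M$, restriction identifies $\Hom(H,M)$ with $\Hom(L,M)$ for each of the six subrepresentations $L$ in that lemma. So the restriction maps along the six inclusions between them, taken with alternating exponents $\pm1$, compose to the identity. Once the six subrepresentations are identified with the standard ones, each inclusion is a non-zero multiple of some $\iota_{J,j}$. Hence $h_\omega$ acts on $\Hom(\widehat L_y,M)$ by a scalar. Taking $M=\widehat L_y$ shows that $h_\omega$ is a scalar.

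{\em The functor is bijective on morphisms with target $o$.} By Proposition \ref{pro:Z} and Lemma \ref{lem:lattices}(v), the vertices of $Z$ are the classes $[\theta]$, up to scalars, of isomorphisms $\theta:\widehat L_y\to E$. Call $y$ the {\em type} of $[\theta]$. By Lemma \ref{lem:small}(i), the edges of $Z$ join $[\theta h_{J,j}]$ to $[\theta]$, where $[\theta]$ has type $J$ and $e_{J,j}$ is an edge of $K$.

The type therefore defines a map of $1$-skeleta. It extends to a map $Z\to K$ by Lemma \ref{lem:small}(ii). Since the $h_{J,j}$ are invertible, an edge path $\omega$ from $y$ to $o$ has a unique lift to $Z$ ending at $[1_E]$, and this lift starts at $[h_\omega]$.

As $Z$ is connected, each $[\theta]$ is joined to $[1_E]$ by an edge path, so $[\theta]=[h_\omega]$ for some $\omega$. This proves surjectivity. If $\omega$ is a loop at $o$ with $[h_\omega]=[1_E]$, then its lift is a loop. The lift is null-homotopic in $Z$, so $\omega$ is null-homotopic in $K$. This proves injectivity.
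\end{proof}

The next lemma will identify $\cH$ with categories given by generators and relations.

\begin{Lemma}[Recognising $\cH$]
\label{lem:Yoneda}
Let $\cD$ be a linear category whose objects are some of the vertices of $K$. Suppose there is a linear equivalence from local representations to $\cD$-modules which sends $M$ to a module whose value at $y$ is $\Hom(L_y,M)$, naturally in $M$.

Then $\cD$ is isomorphic to the full subcategory of $\cH$ with the same objects. Two morphisms correspond precisely when they induce the same map $\Hom(L_{y'},M)\to\Hom(L_y,M)$ for each local $M$.
\end{Lemma}

\begin{proof}
By Yoneda's lemma, $\cD(y,y')$ is the space of natural transformations from evaluation at $y'$ to evaluation at $y$, both viewed as functors on $\cD$-modules. Under the equivalence, these functors become $\Hom(\widehat L_{y'},-)$ and $\Hom(\widehat L_y,-)$ by Lemma \ref{lem:hull}. A second use of Yoneda's lemma identifies the space with $\cH(y,y')$, compatibly with composition.
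\end{proof}

\begin{Setup}
\label{set:frieze}
Lemma \ref{lem:rows} and Proposition \ref{pro:frieze} concern the frieze case for a polygon $P$. Let $\cC_P$ be the linear category whose objects are the vertices of $K$, generated by isomorphisms $x_{ij}:j\to\{i\}$ for $i\neq j$, subject to \eqref{equ:triangle} and \eqref{equ:exchange}.

Choose a linear order on $V$ which induces the cyclic order. Set $\varepsilon_{ij}=1$ for $i<j$ and $\varepsilon_{ij}=-1$ for $i>j$, and define
\[
  z_{ij}=\varepsilon_{ij}x_{ij}\ \mbox{ for }i\neq j,\qquad z_{ii}=0.
\]
\end{Setup}

The following is the row reduction of \cite[proof of prop.\ 2.4]{CHJ}, extended to all entries of the matrix. The rearrangement in Case 3 is from \cite[sec.\ 2.1]{BR}.

\begin{Lemma}[Two rows span the signed frieze matrix]
\label{lem:rows}
The defining relations of $\cC_P$ are equivalent to the relations
\begin{equation}
\label{equ:rows}
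  z_{ik}=z_{it}z_{vt}^{-1}z_{vk}+z_{iv}z_{tv}^{-1}z_{tk}
\end{equation}
for all $i$, $k$, $t$, $v$ in $V$ with $t\neq v$.
\end{Lemma}

\begin{proof}
Case 1: $i$ or $k$ is in $\{t,v\}$. Then \eqref{equ:rows} is trivial.

Case 2: $i=k$ is not in $\{t,v\}$. Since $\varepsilon_{it}\varepsilon_{vt}\varepsilon_{vi}=-\varepsilon_{iv}\varepsilon_{tv}\varepsilon_{ti}$, Equation \eqref{equ:rows} is the triangle relation for $i$, $t$, $v$.

Case 3: The four vertices are distinct. Then \eqref{equ:rows} reads
\[
  x_{ik}=\sigma\,x_{it}x_{vt}^{-1}x_{vk}+\sigma'\,x_{iv}x_{tv}^{-1}x_{tk}
\]
with $\sigma=(\varepsilon_{ik}\varepsilon_{vk})(\varepsilon_{it}\varepsilon_{vt})$ and $\sigma'=(\varepsilon_{ik}\varepsilon_{tk})(\varepsilon_{iv}\varepsilon_{tv})$. So $\sigma=-1$ precisely when $(i,v)$ crosses $(t,k)$, and $\sigma'=-1$ precisely when $(i,t)$ crosses $(v,k)$. If neither happens, then $(i,k)$ crosses $(t,v)$ and we have the exchange relation.

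It remains to derive the other two cases from the frieze relations. By the symmetry between $t$ and $v$, we can assume that $(i,v)$ crosses $(t,k)$. Multiply the exchange relation
\[
  x_{iv}=x_{it}x_{kt}^{-1}x_{kv}+x_{ik}x_{tk}^{-1}x_{tv}
\]
by $x_{tv}^{-1}x_{tk}$ from the right, and use the triangle relation $x_{kv}x_{tv}^{-1}x_{tk}=x_{kt}x_{vt}^{-1}x_{vk}$. The result is $x_{iv}x_{tv}^{-1}x_{tk}=x_{it}x_{vt}^{-1}x_{vk}+x_{ik}$, as required.
\end{proof}

\begin{Proposition}
\label{pro:frieze}
The endomorphism rings of $\cC_P$ are domains, and $\tau_{ij}\mapsto x_{ij}$ defines an isomorphism of groupoids $\Pi\to\cC_P^*/\kk^*$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:rows}, a $\cC_P$-module consists of vector spaces $W_i$ and $M_j$, placed at $\{i\}$ and $j$, and bijections $W_i\to M_j$, $w\mapsto wz_{ij}$ for $i\neq j$, which satisfy \eqref{equ:rows}.

Given a local representation $M$, set $W_i=\Ker\mu_i$ and $wz_{ij}=\mu_j(w)$. Since $(\mu_t,\mu_v)$ is bijective for $t\neq v$, the map $z_{tv}$ is bijective and $M_0=W_v\oplus W_t$. The components of $w\in W_i$ in this decomposition are $wz_{it}z_{vt}^{-1}$ and $wz_{iv}z_{tv}^{-1}$, as one sees by applying $\mu_t$ and $\mu_v$. Applying $\mu_k$ gives \eqref{equ:rows}.

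Conversely, given a module, embed $W_i$ in $\prod_jM_j$ by $w\mapsto(wz_{ij})_j$. Let $M_0$ be the row space $\sum_iW_i$, and let $\mu_j$ be the projection to $M_j$. Equation \eqref{equ:rows} says that $M_0=W_t+W_v$ whenever $t\neq v$. The map $\mu_t$ is zero on $W_t$ and sends $W_v$ bijectively to $M_t$, and likewise with $t$ and $v$ swapped. So $M$ is local and $\Ker\mu_t=W_t$.

These constructions are mutually inverse equivalences, and we have $W_i=\Hom(Q_{\{i\}},M)$ and $M_j=\Hom(S_j,M)$. Lemma \ref{lem:Yoneda} gives an isomorphism $\cC_P\cong\cH$, under which $z_{ij}$ corresponds to $h_{\{i\},j}$ by Definition \ref{def:standard}(iii). Since $x_{ij}=\pm z_{ij}$, the result follows from Proposition \ref{pro:main}.
\end{proof}

The last three lemmas serve to pass from categories to rings. The first is classical. The second is due to Cohn \cite{Cohn-products}, see also \cite{Bergman}, and we recall the argument.

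\begin{Lemma}[Gradings by free groups]
\label{lem:graded}
Let $R\neq0$ be an algebra graded by a free group, in which products of non-zero homogeneous elements are non-zero. Then $R$ is a domain, and its units are homogeneous.
\end{Lemma}

\begin{proof}
A free group has a total order invariant under left and right multiplication. For non-zero $a$ and $b$, the highest component of $ab$ is the product of the highest components of $a$ and $b$, and similarly for the lowest. So $ab\neq0$, and $ab$ is homogeneous only if $a$ and $b$ are.
\end{proof}

\begin{Lemma}[Free products]
\label{lem:free}
If the algebras $R_1$ and $R_2$ are domains, then so is their free product $R=R_1*R_2$ over $\kk$, and $R^*/\kk^*=(R_1^*/\kk^*)*(R_2^*/\kk^*)$.
\end{Lemma}

\begin{proof}
Choose a basis $\{1\}\cup X_\lambda$ of $R_\lambda$. The alternating words in $X_1$ and $X_2$ form a basis of $R$. The {\em length} of an element is the greatest length of a word occurring in it.

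Let $a$ and $b$ be non-zero, of lengths $p$ and $q$, with $ab$ in $\kk$. We show by induction on $q$ that $b$ is a product of elements of $R_1^*\cup R_2^*$. This is clear for $q=0$, so let $q\geqslant1$, whence $p\geqslant1$. Words of length $p+q$ cannot cancel in $ab$. So there is a $\lambda$ such that all longest words of $a$ end in $X_\lambda$ and all longest words of $b$ begin in $X_\lambda$. Write
\[
  a=\sum_\xi\xi u_\xi,\qquad b=\sum_\eta v_\eta\eta
\]
with $u_\xi$, $v_\eta$ in $R_\lambda$. Here $\xi$ runs through the words of length less than $p$ not ending in $X_\lambda$, and $\eta$ through the words of length less than $q$ not beginning in $X_\lambda$.

No word of length $p+q-1$ occurs in $ab$, so $u_\xi v_\eta$ is in $\kk$ whenever $\xi$ and $\eta$ have lengths $p-1$ and $q-1$. Choose such $\xi$ and $\eta$ with $u=u_\xi$ and $v_\eta$ non-zero. As $R_\lambda$ is a domain, $u$ is a unit. Moreover, $ub$ has length less than $q$, and induction applies to $au^{-1}$ and $ub$.

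This proves that $R$ is a domain and that $R_1^*$ and $R_2^*$ generate $R^*$. Finally, an alternating product of $s\geqslant1$ non-scalar elements of $R_1$ and $R_2$ has length $s$, so it is not a scalar.
\end{proof}

\begin{Lemma}[Units of a collapsed category]
\label{lem:collapse}
Let $\cD$ be a linear category in which all objects are isomorphic to an object $o$ whose endomorphism ring is a domain. Then $U(\cD)$ is a domain, and the natural map $U(\cD^*/\kk^*)\to U(\cD)^*/\kk^*$ is an isomorphism.
\end{Lemma}

\begin{proof}
Choose an isomorphism $f_y:o\to y$ for each object $y\neq o$, and let $F$ be the free group on the $f_y$. A linear functor from $\cD$ to an algebra amounts to an algebra homomorphism defined on $\cD(o,o)$ together with arbitrary units as images of the $f_y$. Hence $U(\cD)=\cD(o,o)*\kk F$. In the same way, $U(\cD^*/\kk^*)=(\cD(o,o)^*/\kk^*)*F$. By Lemma \ref{lem:graded}, the group algebra $\kk F$ is a domain with units $\kk^*\times F$. Now apply Lemma \ref{lem:free}.
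\end{proof}

\section{Proofs of Theorems \ref{thm:A}, \ref{thm:B}, \ref{thm:C}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:A} (Units of the frieze ring)]
Consider the frieze case. Comparing presentations gives $\cA_P=U(\cC_P)$ and $\BT_P=U(\Pi)$; see Example \ref{exa:K}. All objects of $\cC_P$ are isomorphic since $K$ is connected. By Proposition \ref{pro:frieze} and Lemma \ref{lem:collapse}, the ring $\cA_P$ is a domain and $\tau_{ij}\mapsto x_{ij}$ defines an isomorphism $\BT_P\to\cA_P^*/\kk^*$. This isomorphism factors through $\cA_P^*$, and $\kk^*$ is central. Hence $\kk^*\times\BT_P\to\cA_P^*$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} (Units for marked surfaces)]
Let $P$ be the universal cover of $\Sigma$, and $\Gamma$ the deck group.

(i) Define $\cC_P$ and $\Pi$ by the presentations in Setup \ref{set:frieze} and Example \ref{exa:K}, which make sense for infinite $P$. They are the directed colimits of their counterparts for the finite subpolygons. Each equation between morphisms in such a colimit already holds at a finite stage. So the conclusions of Proposition \ref{pro:frieze} remain true for $P$. In particular, as all objects are isomorphic, composites of non-zero morphisms in $\cC_P$ are non-zero.

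The group $\Gamma$ preserves crossing of diagonals, so it acts on $\cC_P$ and $\Pi$ by permuting the generators. The isomorphism $\Pi\to\cC_P^*/\kk^*$ is equivariant. Since there are no punctures, the actions are free on objects, and we can form the orbit category $\cD=\cC_P/\Gamma$ and the orbit groupoid $\Pi/\Gamma$. Functors defined on these are the same as $\Gamma$-invariant functors defined on $\cC_P$ and $\Pi$, respectively. Hence
\[
  \cA_\Sigma=U(\cD),\qquad \BT_\Sigma=U(\Pi/\Gamma).
\]

Fix an object $o$ of $\cC_P$. The endomorphism ring of its orbit is the $\Gamma$-graded algebra
\[
  D=\bigoplus_{g\in\Gamma}\cC_P(go,o),
\]
where the product of $f:go\to o$ and $f':g'o\to o$ is $f\circ g(f')$. By Lemma \ref{lem:graded}, $D$ is a domain and its units are homogeneous. So the units of $D$ are precisely the isomorphisms $go\to o$ in $\cC_P$, and
\[
  D^*/\kk^*=\coprod_{g\in\Gamma}\Pi(go,o).
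\]
The right hand side is a vertex group of $\Pi/\Gamma$. Thus $\Pi/\Gamma\to\cD^*/\kk^*$ is a functor between connected groupoids which is bijective on objects and on a vertex group, hence an isomorphism.

By Lemma \ref{lem:collapse}, $\cA_\Sigma$ is a domain and $\BT_\Sigma\to\cA_\Sigma^*/\kk^*$ is an isomorphism. We conclude as in the proof of Theorem \ref{thm:A}.

(ii) Let $p$ be a vertex of $P$ lying over a puncture, $g$ a parabolic generator of its stabiliser, and $i$ another vertex. For $s\geqslant1$, the diagonals $(i,g^{s+1}i)$ and $(g^si,p)$ cross. For any $\Gamma$-invariant frieze $c$, the exchange relation and invariance give
\begin{align*}
  c_{i,g^{s+1}i}
  &=c_{i,g^si}\,c_{p,g^si}^{-1}\,c_{p,g^{s+1}i}+c_{ip}\,c_{g^si,p}^{-1}\,c_{g^si,g^{s+1}i}\\[1mm]
  &=c_{i,g^si}+c_{i,gi}.
\end{align*}
Hence
\begin{equation}
\label{equ:winding}
  c_{i,g^si}=s\,c_{i,gi}.
\end{equation}
Applying this to the frieze $x$ shows that
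\[
  w=\tau_{i,g^2i}\,\tau_{i,gi}^{-1}\,\tau_{i,g^2i}\,\tau_{i,g^4i}^{-1}
\]
maps to $1$ in $\cA_\Sigma$.

To see that $w\neq1$ in $\BT_\Sigma$, choose horocycles at the vertices of $P$ in a $\Gamma$-invariant way. The resulting lambda lengths $\lambda_{j\ell}$ are positive, symmetric, and $\Gamma$-invariant, and they satisfy the Ptolemy relations \cite{Penner}. So they form an invariant frieze with values in $\mathbb{R}$, and satisfy \eqref{equ:winding}. By symmetry, $\tau_{j\ell}\mapsto\lambda_{j\ell}$ defines a homomorphism from $\BT_\Sigma$ to the {\em additive} group of $\mathbb{R}$. It sends $w$ to $(2-1+2-4)\lambda_{i,gi}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} (Units in higher rank)]
Use Setup \ref{set:blanket} with $V=\{1,\ldots,n\}$ and the given $\cB$. Let $\cD$ be the linear category with object set $V$ and the following presentation.
\begin{itemize}
\setlength\itemsep{4pt}
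  \item The entry of $A$ in row $r$ and column $j$ is a morphism $j\to r$. It is a generator if $j>m$, and an identity or zero morphism if $j\leqslant m$.
  \item For each $B$ there is a matrix of generators $r\to j$, for $r\leqslant m$ and $j$ in $B$, with relations saying that it is inverse to $A_B$.
\end{itemize}
Then $R_{\cB}=U(\cD)$. The formula for $q_{ij}^J$ defines a morphism $j\to i$ of $\cD$.

A $\cD$-module $(M_j)_{j\in V}$ gives a representation with $M_0=M_1\oplus\cdots\oplus M_m$ and $\mu_j(w)=wA_j$. It is local since each $A_B$ is invertible. Conversely, in a local representation, $\mu_{\{1,\ldots,m\}}$ identifies $M_0$ with $M_1\oplus\cdots\oplus M_m$, and the remaining $\mu_j$ define the action of $Y$. This is an equivalence of categories. By Lemma \ref{lem:Yoneda}, $\cD$ is the full subcategory of $\cH$ on $V$.

By the definition of $q_{ij}^J$, the column $A_j-A_iq_{ij}^J$ is a right linear combination of the $A_s$ with $s$ in $J$. So $\mu_j(w)=\mu_i(w)q_{ij}^J$ for each $w$ in $\bigcap_{s\in J}\Ker\mu_s=\Hom(Q_J,M)$. That is,
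\[
  q_{ij}^J=h_{J,i}^{-1}h_{J,j}.
\]
In particular, $q_{ij}^J$ is invertible and \eqref{equ:cocycle} holds. All objects of $\cD$ are isomorphic, since $q_{rj}^J$ is defined for $r\leqslant m<j$ and $J=\{1,\ldots,m\}\setminus\{r\}$.

The factors in \eqref{equ:skew} are defined precisely when $N\setminus\{i\}$, $N\setminus\{j\}$, $N\setminus\{\ell\}$ form a hexagonal triple. To check the relation over $R_{\cB}$, expand $A_j$ in the columns of $A_{N\setminus\{j\}}$ to get $\sum_{s\in N}A_s\nu_s=0$ with $\nu_j=-1$. The coefficients $\nu_i$ and $\nu_\ell$ are quasi-Pl\"ucker coordinates, hence units. For different $s$ and $s'$ in $\{i,j,\ell\}$, solving for $A_{s'}$ gives $q_{ss'}^{N\setminus\{s,s'\}}=-\nu_s\nu_{s'}^{-1}$. This implies \eqref{equ:skew}.

Let $\Pi'$ be the full subgroupoid of $\Pi$ on $V$. The $1$-skeleton of $K$ is a union of stars centred at the vertices $J$, which meet only in vertices from $V$. So $\Pi'$ is generated by the paths $e_{J,i}^{-1}e_{J,j}$, subject to the relations \eqref{equ:cocycle} within each star and one relation for each $2$-cell. The latter are the relations \eqref{equ:skew} with $1$ in place of $-1$.

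By Proposition \ref{pro:main} we have $\Pi'\cong\cD^*/\kk^*$, and the endomorphism rings of $\cD$ are domains. By Lemma \ref{lem:collapse}, $R_{\cB}$ is a domain and $R_{\cB}^*/\kk^*\cong U(\Pi')$.

Finally, let $G$ be the group defined by the presentation in the theorem. Since the relations hold in $R_{\cB}$, there is a homomorphism $G\to R_{\cB}^*$. It is the identity on $\kk^*$, and modulo $\kk^*$ it is the isomorphism $U(\Pi')\to R_{\cB}^*/\kk^*$. Hence it is an isomorphism.
\end{proof}

\end{document}
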